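\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{corollary}{\textsc{Corollary}}
\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{remark}{\textsc{Remark}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{Global uniqueness from a single observation height\\
in a passive inverse problem of helioseismology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We study the recovery of a potential with a Coulomb tail from the imaginary part of its radiation Green's function at one frequency. We prove that a single observation surface suffices in three cases: for complex spherically symmetric potentials, on a sphere of any radius; for complex axisymmetric potentials, on any sphere in the upper atmosphere; and for real potentials with no symmetry. Arbitrary complex potentials are determined by data on any two spheres in the upper atmosphere, without correlations between the spheres. As a consequence, one height and two frequencies determine the sound speed, density and attenuation of an axisymmetric Sun.
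\end{quote}

\section{Introduction}

\subsection{Acoustic field in the Sun and its measurement}

Solar acoustic waves of frequency $\omega>0$ are modelled in \cite{Gizon} by the equation
\begin{equation}\label{eq:acoustic}
-\nabla\cdot\Bigl(\frac1\rho\nabla(\sqrt\rho\,\psi)\Bigr)-\frac{\omega^2+2i\omega\gamma}{c^2\sqrt\rho}\,\psi=\frac f{\sqrt\rho},\qquad x\in\R^3,
\end{equation}
with sound speed $c$, density $\rho$, attenuation $\gamma$ and a random convective source $f$. We assume that
\begin{equation}\label{eq:parameters}
\begin{gathered}
c,\ c^{-1},\ \gamma\in L^\infty(\R^3),\qquad \rho\in W^{2,\infty}_{\rm loc}(\R^3),\qquad c>0,\quad\rho>0,\quad\gamma\ge0,\\
c=c_0,\qquad \rho=\rho_0e^{-(|x|-R_a)/H},\qquad\gamma=0\qquad\text{for }|x|\ge R_a,
\end{gathered}
\end{equation}
where the positive constants $c_0,\rho_0,H,R_a$ of the upper atmosphere are known. Above the cutoff frequency, that is, for $\omega>c_0/(2H)$, equation \eqref{eq:acoustic} takes the form
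\begin{gather}
(L_v-k^2)\psi=f,\qquad L_v=-\Delta+v,\label{eq:schroedinger}\\
k^2=\frac{\omega^2}{c_0^2}-\frac1{4H^2},\qquad v=k^2-\frac{\omega^2+2i\omega\gamma}{c^2}+\rho^{1/2}\Delta\rho^{-1/2},\label{eq:kv}
\end{gather}
and $v=1/(H|x|)$ in the upper atmosphere. For equipartitioned sources, the correlations of $\psi$ give the imaginary part of the radiation Green's function $G_v$; see \cite[Proposition 1]{AHN20}. We take $\Im G_v$ as the data.

A Dopplergram samples the field at the height where one spectral line is formed. To obtain a second height one has to combine different instruments or filtergrams. Moreover, the available heights, roughly $100$--$150$ km, are below the interface $|x|=R_a$, which is placed at $500$ km \cite{AHN20}. It is therefore natural to ask whether one height is enough, and whether it may lie inside the unknown medium.

\subsection{Earlier results}

Agaltsov, Hohage and Novikov \cite{AHN20} proved that a complex spherically symmetric potential is determined by $\Im G_v$ on two spheres of radii $R_o^\dagger>R_o\ge R_a$, provided that $R_o^\dagger$ avoids a discrete singular set. In \cite{AHN18} the same authors posed the problem of recovering a real potential from $\Im G_v$ on the boundary of a domain containing its support. They obtained local uniqueness under spectral assumptions, and uniqueness at small frequencies. Novikov \cite{Nov25} proved global uniqueness for measurements on a plane.

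M\"uller and Hohage \cite{MH} recently proved uniqueness for absorbing potentials without symmetry. They use two nested surfaces together with the correlations between them, and they exclude certain Dirichlet eigenvalues. Their interior source strength is allowed to be unknown. For that wider source model, which we do not consider, they also show that one surface can be insufficient.

In this article we remove from the theorem of \cite{AHN20} the second sphere, the singular set and the condition $R_o\ge R_a$. For $R_o\ge R_a$ we also weaken spherical symmetry to axial symmetry. In addition, we solve the uniqueness problem of \cite{AHN18} globally in three dimensions. For complex potentials with no symmetry we still need two spheres, but any two will do, and no correlations between them are used. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.

\section{Main results}\label{sec:main}

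\subsection{The radiation Green's function}\label{sec:green}

Fix $k>0$, $\alpha\in\R$, $R_a>0$, and put $\eta=\alpha/(2k)$. We consider complex-valued potentials such that
\begin{equation}\label{eq:potential}
v\in L^\infty(\R^3),\qquad v(x)=\alpha/|x|\quad\text{for }|x|\ge R_a.
\end{equation}
Let $B_R$ and $S_R$ be the ball and the sphere of radius $R$ about the origin, and let $H^+_\ell(\eta,kr)$ be the outgoing Coulomb wave function \cite[\S33.2]{DLMF}. A solution of \eqref{eq:schroedinger} is \emph{outgoing} if, for large $r=|x|$, its spherical harmonic coefficients of degree $\ell$ are constant multiples of $r^{-1}H^+_\ell(\eta,kr)$.

For $R\ge R_a$, the outgoing problem has a weak formulation in $H^1(B_R)$ with the symmetric bilinear form
\begin{equation}\label{eq:form}
\fb_v(\psi,\psi')=\int_{B_R}\bigl(\nabla\psi\cdot\nabla\psi'+(v-k^2)\psi\psi'\bigr)dx-\int_{S_R}(\cN\psi)\psi'\,ds .
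\end{equation}
Here $\cN$ multiplies harmonics of degree $\ell$ by the logarithmic derivative $n_\ell$ of $r^{-1}H_\ell^+(\eta,kr)$ at $r=R$. The Wronskian relation and Lemma~\ref{lem:coulomb} below give
\begin{equation}\label{eq:nl}
\Im n_\ell=k\,|H^+_\ell(\eta,kR)|^{-2}>0,\qquad n_\ell=-\ell/R+O(1).
\end{equation}
Consequently,
\begin{equation}\label{eq:garding}
\Re\fb_v(\psi,\overline\psi)\ge\|\psi\|^2_{H^1(B_R)}-C\|\psi\|^2_{L^2(B_R)}-C\|\psi\|^2_{L^2(S_R)},
\end{equation}
and the Fredholm alternative applies.

We call $v$ \emph{regular} if the homogeneous equation has no non-zero outgoing solution. In this case the outgoing solution operator exists, and its kernel is the radiation Green's function $G_v(x,x')=G_v(x',x)$. Every potential with $\Im v\le0$ is regular. Indeed, if $\psi$ solves the homogeneous problem, then $\Im\fb_v(\psi,\overline\psi)=0$ and \eqref{eq:nl} force $\psi=0$ on $S_R$. Hence $\psi$ vanishes outside $B_R$, and then everywhere by unique continuation. The potentials admitted in \cite{AHN20} are also regular; see Lemma 2 there.

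If $v$ is spherically symmetric, we define the radial Green's functions $G_{v,\ell}$ by
\[
G_v(r\vartheta,r'\vartheta')=\frac1{rr'}\sum_{\ell\ge0}\sum_{|m|\le\ell}G_{v,\ell}(r,r')Y_\ell^m(\vartheta)\overline{Y_\ell^m(\vartheta')},\qquad\vartheta,\vartheta'\in S_1.
\]
The numbers $\Im G_{v,\ell}(R_o,R_o)$ represent the power spectrum at the radius $R_o$.

\subsection{Uniqueness results}

Equalities between Green's functions are understood off the diagonal.

\begin{theorem}\label{thm:one}
Let $v_1,v_2$ be regular potentials satisfying \eqref{eq:potential}. Suppose that one of the following holds.
\begin{enumerate}
\item[(A)] The potentials are spherically symmetric and, for some $R_o>0$,
\[
\Im G_{v_1,\ell}(R_o,R_o)=\Im G_{v_2,\ell}(R_o,R_o),\qquad\ell\in\mathcal L,
\]
where $\mathcal L\subset\{2,3,\dots\}$ and $\sum_{\ell\in\mathcal L}(\ell\log\ell)^{-1}=\infty$.
\item[(B)] The potentials are invariant under rotations about the $x_3$-axis, and $\Im G_{v_1}=\Im G_{v_2}$ on $S_{R_o}\times S_{R_o}$ for some $R_o\ge R_a$.
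\item[(C)] The potentials are real-valued and coincide outside a bounded Lipschitz domain $\Omega$ with connected exterior, and $\Im G_{v_1}=\Im G_{v_2}$ on $\partial\Omega\times\partial\Omega$.
\end{enumerate}
Then $v_1=v_2$ a.e.
\end{theorem}

In case (A) the radius may be smaller than $R_a$. The potential is then determined on both sides of the observation sphere. Case (C) with $\alpha=0$ answers the uniqueness question of \cite{AHN18} in $\R^3$, with no smallness or spectral assumption.

\begin{theorem}\label{thm:two}
Let $v_1,v_2$ be regular potentials satisfying \eqref{eq:potential}, and let $R_o^\dagger>R_o\ge R_a$ be arbitrary. If $\Im G_{v_1}=\Im G_{v_2}$ on $(S_{R_o}\times S_{R_o})\cup(S_{R_o^\dagger}\times S_{R_o^\dagger})$, then $v_1=v_2$ a.e.
\end{theorem}

\begin{remark}
For $|x|,|x'|>R_a$ the difference $G_{v_1}-G_{v_2}$ solves an elliptic equation in $(x,x')$ with analytic coefficients, so it is real-analytic. Thus, on a sphere of radius greater than $R_a$, it is enough to have the data for $x$ and $x'$ in a non-empty open patch, such as the visible hemisphere.
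\end{remark}

The proof of cases (A) and (B) uses complex angular momentum. This method goes back to Regge \cite{Regge}; for its use in uniqueness theorems with full scattering data see \cite{Ramm,DN}. The additional point here is the following. The difference of two outgoing Green's functions continues, with polynomial bounds, to most of a right half-plane, and the complex conjugate difference continues to the mirror image of that region. If the imaginary parts agree, the two continuations fit together on the whole half-plane. The exterior Dirichlet-to-Neumann map has too many poles for this to happen unless the difference vanishes.

Section~\ref{sec:coulomb} locates these poles, and Section~\ref{sec:complex} constructs the continuations. In Section~\ref{sec:dtn} we recover the interior Dirichlet-to-Neumann map at large angular momenta. Section~\ref{sec:rank} treats perturbations of finite rank, and Sections~\ref{sec:demo1} and~\ref{sec:demo2} complete the proofs.

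\begin{corollary}\label{cor}
Let $(c_j,\rho_j,\gamma_j)$, $j=1,2$, satisfy \eqref{eq:parameters} with the same constants. Suppose that, at each of two distinct frequencies above the cutoff, the potentials \eqref{eq:kv} satisfy condition (A) or (B) of Theorem~\ref{thm:one}, or the condition of Theorem~\ref{thm:two}. Then $c_1=c_2$, $\rho_1=\rho_2$ and $\gamma_1=\gamma_2$ a.e.
\end{corollary}

\begin{proof}
The potentials are regular because $\gamma_j\ge0$, so they coincide at both frequencies. We finish as in \cite{AHN20}. The real parts at the two frequencies determine $c^{-2}$ and $\rho^{1/2}\Delta\rho^{-1/2}$, and the imaginary part then determines $\gamma$. The function $\rho_1^{-1/2}-\rho_2^{-1/2}$ solves a Schr\"odinger equation with bounded potential and has compact support, so it is zero.
\end{proof}

One frequency cannot suffice in Corollary~\ref{cor}, since a small smooth change of $\rho$ inside $B_{R_a}$ can be compensated in \eqref{eq:kv} by changes of $c$ and $\gamma$. In the symmetric cases, therefore, the number of heights and the number of frequencies are both minimal.

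\section{Proof of the main results}\label{sec:proof}

\subsection{Coulomb functions of large complex order}\label{sec:coulomb}

Fix $R\ge R_a$. The Whittaker function $\varphi_\nu(r)=W_{-i\eta,\nu}(-2ikr)$ is entire in $\nu$. It solves
\begin{equation}\label{eq:radial}
-\varphi''+\Bigl(\frac{\nu^2-1/4}{r^2}+\frac\alpha r\Bigr)\varphi=k^2\varphi,
\end{equation}
and it is singled out by $\varphi_\nu\sim e^{ikr}(-2ikr)^{-i\eta}$ as $r\to\infty$. For $\nu=\ell+\frac12$ it is a multiple of $H^+_\ell(\eta,kr)$. Define the meromorphic function
\[
N(\nu)=R\,\frac{\varphi_\nu'(R)}{\varphi_\nu(R)}-\frac12,\qquad\text{so that}\qquad N(\ell+\tfrac12)=Rn_\ell+\tfrac12 .
\]
Put $b=e^2kR/2$ and $\chi(\nu)=\nu\log(\nu/b)$. For a large number $\nu_*>\max(b,2)$, which will be increased finitely many times, let
\[
\Pi=\{\Re\nu>\nu_*\},\qquad\Pi_0=\{\nu\in\Pi:\Re\chi(\nu)>0\},\qquad\Pi_+=\Pi_0\cup\{\nu\in\Pi:\Im\nu\le0\}.
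\]
Note that
\begin{equation}\label{eq:rechi}
\Re\chi(\nu)=\Re\nu\,\log(|\nu|/b)-|\Im\nu|\,|\arg\nu|
\end{equation}
is a decreasing function of $|\Im\nu|$. Hence $\Pi_0$ is connected and contains $(\nu_*,\infty)$. For each $\varepsilon>0$ it also contains all large $\nu$ with $|\arg\nu|\le\frac\pi2-\varepsilon$. If $\Pi_-$ is the mirror image of $\Pi_+$ in the real axis, then
\begin{equation}\label{eq:cover}
\Pi_+\cap\Pi_-=\Pi_0,\qquad\Pi_+\cup\Pi_-=\Pi.
\end{equation}

We shall use the following mapping property. Let $X(\nu)$ be either $\chi(\nu)$ or $\chi(\nu)+\nu$. Then $X$ is injective on $\overline\Pi$, because $\Re X'>0$ on this convex set. Also $X(\nu)\to\infty$ as $\nu\to\infty$, so the boundary of $X(\Pi)$ lies in $X(\partial\Pi)$. Along $\partial\Pi$ we have $\Re X\to-\infty$. By connectedness, for every $K>0$ there is $K'>K$ such that
\begin{equation}\label{eq:image}
X(\Pi)\supset\{\zeta:\Re\zeta>-K,\ |\zeta|>K'\}.
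\end{equation}

\begin{lemma}\label{lem:coulomb}
If $\nu_*$ is large enough, the following statements hold.
\begin{enumerate}
\item[(i)] $N$ is holomorphic in $\Pi_+$, and $|N(\nu)+\nu|\le C_0/|\nu|$ there. The constants $\nu_*$ and $C_0$ can be chosen locally uniformly in $R$.
\item[(ii)] $N$ has distinct poles $\nu_n\in\Pi$ with $\Re\nu_n\to\infty$ and $\sum_n\Re\nu_n/|\nu_n|^2=\infty$.
\item[(iii)] $N(\nu+1)=\Phi_\nu(N(\nu))$ in $\Pi$, where
\[
\Phi_\nu(s)=-(\nu+1+\sigma)+\frac{k^2R^2+\sigma^2}{\nu+\sigma-s},\qquad\sigma=\frac{\alpha R}{2\nu+1}.
\]
For real $\nu>\nu_*$ the map $\Phi_\nu$ sends $[-\infty,0]$ into $(-\infty,0)$.
\end{enumerate}
\end{lemma}

For $\alpha=0$ the poles in (ii) are the zeros of a Hankel function with respect to its order, which were studied in \cite{KRG}. The relation in (iii) is a form of the usual recurrence \cite[\S33.4]{DLMF}.

\begin{proof}
Let $r^{1/2+\nu}f(\nu,r)$, with $f=\sum_{n\ge0}c_nr^n$, be the Frobenius solution of \eqref{eq:radial}. Thus $c_{-1}=0$, $c_0=1$ and
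\[
n(n+2\nu)c_n=\alpha c_{n-1}-k^2c_{n-2}.
\]
Suppose at first that $\Re\nu>0$ and that $\nu$ lies outside the discs of radius $1/8$ about the points of $\frac12\mathbb Z$. Then $n|n\pm2\nu|\ge|\nu|/4$ for all $n\ge1$. For large $|\nu|$, induction gives $|c_n(\pm\nu)|(2R)^n\le C/|\nu|$, $n\ge1$. Therefore
\begin{equation}\label{eq:frob}
f(\pm\nu,R)=1+O(|\nu|^{-1}),\qquad\partial_rf(\pm\nu,R)=O(|\nu|^{-1}).
\end{equation}
The function
\[
h(\nu,r)=\frac{\Gamma(\frac12+\nu+i\eta)}{\Gamma(2\nu)}(-2ikR)^\nu(-2ikr)^{-1/2}\varphi_\nu(r)
\]
is holomorphic for $\Re\nu>0$, and $N=R\,\partial_rh/h$ at $r=R$. The connection formula \cite[(13.14.33)]{DLMF} reads
\begin{gather*}
h(\nu,r)=(r/R)^{-\nu}f(-\nu,r)+\tau(\nu)(r/R)^\nu f(\nu,r),\\
\tau(\nu)=\frac{\Gamma(-2\nu)\Gamma(\frac12+\nu+i\eta)}{\Gamma(2\nu)\Gamma(\frac12-\nu+i\eta)}(-2ikR)^{2\nu}.
\end{gather*}
By the reflection formula and Stirling's formula,
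\begin{equation}\label{eq:tau}
\tau(\nu)=-\frac{e^{-i\pi\nu}\cos\pi(\nu-i\eta)}{\sin2\pi\nu}\;e^{-2\chi(\nu)-2\nu}\bigl(1+O(|\nu|^{-1})\bigr).
\end{equation}
Outside the discs, the fraction is at most $Ce^{\pi(\Im\nu-|\Im\nu|)}$ in modulus.

(i) For $\nu\in\Pi$ with $\Im\nu\le0$, formulas \eqref{eq:rechi} and \eqref{eq:tau} give $|\tau|\le Ce^{-2\Re\nu-\pi|\Im\nu|}$. In $\Pi_0$ they give $|\tau|\le Ce^{-2\Re\nu}$, and there $\Re\nu\ge C^{-1}|\nu|/\log|\nu|$ by \eqref{eq:rechi}. Hence $\tau=O(|\nu|^{-2})$ in $\Pi_+$ outside the discs. The same bound holds on the boundaries of all discs with large positive centre. With \eqref{eq:frob} this yields
\[
h(\nu,R)=1+O(|\nu|^{-1}),\qquad R\,\partial_rh(\nu,R)+\nu h(\nu,R)=O(|\nu|^{-1}).
\]
The maximum principle extends both estimates into the discs. Their quotient gives (i), and all bounds are locally uniform in $R$.

(ii) Put $\zeta=\chi(\nu)+\nu$ and choose $\zeta_*$ with $e^{2\zeta_*}=-ie^{-\pi\eta}$. By \eqref{eq:image}, for large $n$ we may use $\zeta$ as a coordinate on the disjoint discs $|\zeta-\zeta_*-i\pi n|\le1$. On these discs $|\nu|\to\infty$ and $\arg\nu\to\pi/2$ as $n\to\infty$. The fraction in \eqref{eq:tau} then tends to $-ie^{-\pi\eta}$, so that uniformly
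\[
h(\nu,R)=1-e^{-2(\zeta-\zeta_*)}+o(1).
\]
Rouch\'e's theorem gives a zero $\nu_n$ of $h(\cdot,R)$ with $\chi(\nu_n)+\nu_n=i\pi n+O(1)$. It is a pole of $N$, because $\varphi_{\nu_n}$ and $\varphi'_{\nu_n}$ cannot both vanish at $R$. Taking the modulus and the real part of the last relation, we find
\[
|\nu_n|\log|\nu_n|\sim\pi n,\qquad\Re\nu_n\sim\frac{\pi|\nu_n|}{2\log|\nu_n|}.
\]
Thus $\Re\nu_n\to\infty$ and $\Re\nu_n/|\nu_n|^2\sim1/(2n)$.

(iii) Let $\lambda=\nu+\frac12$, $a(r)=\lambda/r+\alpha/(2\lambda)$ and $\phi=a\varphi_\nu-\varphi_\nu'$. Direct differentiation shows that $\phi$ solves \eqref{eq:radial} with $\nu+1$ in place of $\nu$, and that
\[
\phi'+a\phi=\bigl(k^2+\alpha^2/(4\lambda^2)\bigr)\varphi_\nu .
\]
By its behaviour at infinity, $\phi$ is a non-zero multiple of $\varphi_{\nu+1}$. Dividing by $\phi$ at $r=R$ gives the recurrence. The last assertion is clear for large real $\nu$.
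\end{proof}

We call a scalar-, vector- or operator-valued function \emph{tempered} in a subdomain of $\Pi$ if it is holomorphic there and bounded by $C|\nu|^M$ for some $C$ and $M$.

\begin{lemma}\label{lem:zeros}
A scalar function $g$ vanishes identically in each of the following cases.
\begin{enumerate}
\item[(i)] $g$ is tempered in $\Pi_0$ and vanishes at distinct real points $z_n\to+\infty$ such that $\sum(z_n\log z_n)^{-1}=\infty$.
\item[(ii)] $g$ is tempered in $\Pi$ and, for some fixed $a\ge0$, vanishes at $\nu_n-a$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
After division by $\nu^M$ we may assume that $g$ is bounded. The zeros $\zeta_n$ of a non-zero bounded holomorphic function in $\{\Re\zeta>K\}$ satisfy the Blaschke condition $\sum(\Re\zeta_n-K)/(1+|\zeta_n|^2)<\infty$. Together with Lemma~\ref{lem:coulomb}(ii), this proves (ii). In case (i), by \eqref{eq:image}, the function $g\circ\chi^{-1}$ is bounded and holomorphic in some right half-plane. Its zeros $\chi(z_n)\sim z_n\log z_n$ violate the Blaschke condition, and $\Pi_0$ is connected.
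\end{proof}

\subsection{Green's functions for complex angular momentum}\label{sec:complex}

In this subsection and the next we treat cases (A) and (B) of Theorem~\ref{thm:one}. Take $R=\max(R_a,R_o)$ and put $t_o=\log(R_o/R)\le0$, so that $t_o=0$ in case (B). The substitution $r=Re^t$, $\psi=r^{-1/2}u$ turns the homogeneous equation in $B_R$ into
\[
\bigl(-\partial_t^2-\Delta_{S_1}+\tfrac14+Q\bigr)u=0,\quad t<0,\qquad Q=r^2(v-k^2)\in L^\infty.
\]
By Hardy's inequality, $\psi\in H^1(B_R)$ if and only if $u\in H^1((-\infty,0)\times S_1)$. The outgoing condition becomes $\partial_tu=N(\ell+\frac12)u$ at $t=0$ on harmonics of degree $\ell$.

We separate the symmetry variables and let the separation constant $z$ be complex. The angular part is then described by spaces $\mathcal V\subset\cH$ and a bilinear form $\fa_z$ on $\mathcal V$.
\begin{itemize}
\item In case (A), $\mathcal V=\cH=\C$ and $\fa_z(g,\tilde g)=z^2g\tilde g$. The \emph{physical} values of $z$ are $\ell+\frac12$.
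\item In case (B), $\cH=L^2((0,\pi),\sin\theta\,d\theta)$, $\mathcal V=\{g:\partial_\theta g,\ g/\sin\theta\in\cH\}$ and
\[
\fa_z(g,\tilde g)=\int_0^\pi\Bigl(\partial_\theta g\,\partial_\theta\tilde g+\Bigl(\frac14+\frac{z^2}{\sin^2\theta}\Bigr)g\tilde g\Bigr)\sin\theta\,d\theta .
\]
The physical values of $z$ are the integers $m\ge1$. They correspond to functions $g(\theta)e^{im\phi}$, where $\phi$ is the longitude.
\end{itemize}
In both cases $\fa_z=\fa'+z^2\fa''$, where $\fa'(g,\overline g)\ge0$ and $\fa''(g,\overline g)\ge\|g\|^2$. Let $A_z$ be the operator in $\cH$ defined by $\fa_z$.

Let $\mathcal E=H^1(\R;\cH)\cap L^2(\R;\mathcal V)$, and let $\mathcal E_-$ be the space of restrictions to $t<0$. Let $\cT$ be the space of traces at a fixed $t$, with the quotient norm. Then $\mathcal V\subset\cT\subset\cH\subset\cT'$. The pairing $\langle\cdot,\cdot\rangle$ is always bilinear. In case (B), multiplication by $e^{im\phi}$, $m\ge1$, identifies $\cT$ with the $m$-th Fourier component of $H^{1/2}(S_1)$. On $\mathcal E_-$ define
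\[
\fq_z(u,\tilde u)=\int_{-\infty}^0\bigl(\langle\partial_tu,\partial_t\tilde u\rangle+\fa_z(u,\tilde u)+\langle Qu,\tilde u\rangle\bigr)dt .
\]
Put
\[
J(u)=\int\bigl(\|\partial_tu\|^2+\fa'(u,\overline u)+|z|^2\fa''(u,\overline u)\bigr)dt,
\]
with the integral taken over the domain of $u$. Since $\int\|u\|^2dt\le J(u)/|z|^2$, for large $\nu_*$ we have
\begin{equation}\label{eq:coercive}
\Re\bigl(e^{-i\arg z}\fq_z(u,\overline u)\bigr)\ge\Bigl(\Re z-\frac{\|Q\|_\infty}{|z|}\Bigr)\frac{J(u)}{|z|}\ge\frac{J(u)}{|z|},\qquad z\in\Pi .
\end{equation}
The form $\fq_z$ is polynomial in $z$. By the Lax--Milgram lemma, the Dirichlet problem for $\fq_z$ is uniquely solvable, and its solution operators are tempered in $\Pi$. For the solution $u$ of the homogeneous equation with $u(0)=g$, put
\[
\langle\Lambda(z)g,\tilde u(0)\rangle=\fq_z(u,\tilde u),\qquad\tilde u\in\mathcal E_-.
\]
This defines the Dirichlet-to-Neumann map $\Lambda(z):\cT\to\cT'$. It is symmetric and tempered in $\Pi$, and \eqref{eq:coercive} gives
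\begin{equation}\label{eq:positive}
\Re\langle\Lambda(z)g,\overline g\rangle>0\qquad\text{for real }z>\nu_*\text{ and }g\ne0.
\end{equation}

\begin{lemma}\label{lem:green}
If $\nu_*$ is large enough, there is a tempered function $\cG(z):\cT'\to\cT$ in $\Pi_+$ with the following property. For real $z>\nu_*$ one has $\cG(z)f=u(t_o)$, where $u\in\mathcal E_-$ is the unique solution of
\begin{equation}\label{eq:outgoing}
\fq_z(u,\tilde u)-\bigl\langle N(A_z^{1/2})u(0),\tilde u(0)\bigr\rangle=\langle f,\tilde u(t_o)\rangle,\qquad\tilde u\in\mathcal E_- .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} The numerical range of $A_z$ lies in the closed sector
\[
\Sigma_z=\{sz^2+\mu:s\ge1,\ \mu\ge0\},
\]
whose opening is $2|\arg z|<\pi$. We claim that $\Sigma_z\subset U:=\{\nu^2:\nu\in\Pi_+\}$ whenever $z\in\Pi_+$. Replacing $\nu$ by $\sqrt s\,\nu$ or by $\sqrt{\nu^2+\mu}$ does not decrease $\Re\nu$ and preserves the sign of $\Im\nu$. It also preserves the inequality $\Re\chi(\nu)>0$, since
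\[
\Re\chi(\sqrt s\,\nu)=\sqrt s\,\bigl(\Re\chi(\nu)+\Re\nu\log\sqrt s\bigr),
\]
and since, along the curve $w=\sqrt{\nu^2+\mu}$,
\[
\frac{d}{d\mu}\Re\chi(w)=\frac{\Re w\,(1+\log(|w|/b))+\Im w\,\arg w}{2|w|^2}>0 .
\]
This proves the claim.

\emph{Step 2.} By Lemma~\ref{lem:coulomb}(i), the function $F(\zeta)=N(\sqrt\zeta)+\sqrt\zeta$ is holomorphic in $U$, and $|F(\zeta)|\le C_0|\zeta|^{-1/2}$. For each $\varepsilon>0$, the open set $U$ contains all large $\zeta$ with $|\arg\zeta|\le\pi-\varepsilon$. Hence $U$ contains a slightly wider closed sector which has $\Sigma_z$ in its interior. Define
\[
F(A_z)=\frac1{2\pi i}\int F(\zeta)(\zeta-A_z)^{-1}d\zeta,
\]
integrating over the boundary of that sector. By \cite[Chapters VI, VII]{Kato}, the operator $e^{-i\arg z}A_z$ is m-sectorial, the resolvent is holomorphic in $z$, and $\|(\zeta-A_z)^{-1}\|\le1/\operatorname{dist}(\zeta,\Sigma_z)$. The integral therefore converges absolutely. The same contour serves for all nearby $z$, so $F(A_z)$ is holomorphic in $\Pi_+$. For real $z$ it agrees with the operator given by the spectral theorem.

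We now use the theorem of Crouzeix and Delyon \cite{CD}; see also \cite[\S7.1]{Haase}. It provides an absolute constant $K_0$ with the following property. If a closed operator $A$ in a Hilbert space has its spectrum and numerical range in a closed sector $\Sigma$ of opening less than $\pi$, then $\|g(A)\|\le K_0\sup_\Sigma|g|$ for all rational functions $g$ bounded on $\Sigma$. Apply this to Riemann sums of the Cauchy integral, which converge both uniformly on $\Sigma_z$ and in operator norm. The result is
\[
\|F(A_z)\|\le K_0C_0,\qquad z\in\Pi_+ .
\]
In case (A), of course, $F(A_z)$ is just the number $N(z)+z$.

\emph{Step 3.} On $\mathcal E$ consider the form
\[
\fp_z(u,\tilde u)=\fq_z(u,\tilde u)+\int_0^\infty\bigl(\langle\partial_tu,\partial_t\tilde u\rangle+\fa_z(u,\tilde u)\bigr)dt-\langle F(A_z)u(0),\tilde u(0)\rangle .
\]
We have $\|u(0)\|^2\le\int_\R\|u\|\,\|\partial_tu\|\,dt\le J(u)/(2|z|)$. As in \eqref{eq:coercive}, for large $\nu_*$ and $z\in\Pi_+$,
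\[
\Re\bigl(e^{-i\arg z}\fp_z(u,\overline u)\bigr)\ge\Bigl(\Re z-\frac{\|Q\|_\infty}{|z|}-\frac{K_0C_0}2\Bigr)\frac{J(u)}{|z|}\ge\frac{J(u)}{|z|}.
\]
So the problem $\fp_z(u,\tilde u)=\langle f,\tilde u(t_o)\rangle$, $\tilde u\in\mathcal E$, has a unique solution. The operator $\cG(z)f=u(t_o)$ is holomorphic in $\Pi_+$ and has norm $O(|z|)$.

For real $z$, the equation on $t>0$ says that $u(t)=\exp(-tA_z^{1/2})u(0)$. The integral over $t>0$ then equals $\langle A_z^{1/2}u(0),\tilde u(0)\rangle$. Since $A_z^{1/2}-F(A_z)=-N(A_z^{1/2})$, the problem is equivalent to \eqref{eq:outgoing}.
\end{proof}

At a physical value of $z$, problem \eqref{eq:outgoing} is the outgoing problem with a source on $S_{R_o}$. In case (A) this gives
\[
\cG(\ell+\tfrac12)=R_o^{-1}G_{v,\ell}(R_o,R_o).
\]
In case (B), $G_v$ depends on the two longitudes only through their difference $\phi$, and it is even in $\phi$. The kernel of $\cG(m)$ is $R_o\int_0^{2\pi}G_v\cos m\phi\,d\phi$.

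From now on an index $j=1,2$ refers to the potential $v_j$, and $\nu_*$ is chosen for both potentials.

\begin{lemma}\label{lem:glue}
Under condition (A) or (B), the difference $D=\cG_1-\cG_2$ extends to a tempered function in the whole half-plane $\Pi$.
\end{lemma}

\begin{proof}
Define $D^\sharp(z)f=\overline{D(\overline z)\overline f}$. This function is tempered in $\Pi_-$. By hypothesis, $D(z)=D^\sharp(z)$ at the points $z=\ell+\frac12>\nu_*$, $\ell\in\mathcal L$, in case (A), and at all integers $z>\nu_*$ in case (B). Lemma~\ref{lem:zeros}(i), applied to matrix elements, shows that $D=D^\sharp$ in $\Pi_0$. By \eqref{eq:cover} the two functions together give the extension.
\end{proof}

\subsection{Recovering the Dirichlet-to-Neumann map}\label{sec:dtn}

\begin{lemma}\label{lem:radial}
Under condition (A), $\Lambda_1=\Lambda_2$ in $\Pi$.
\end{lemma}

\begin{proof}
Let $u_j$ solve the homogeneous equation with $u_j(0)=1$, and put $P_j(z)=u_j(t_o)$. Let $u_j^D$ solve the equation with source $\delta_{t_o}$ and $u_j^D(0)=0$, and put $g_j(z)=u_j^D(t_o)$. The functions $P_j$ and $g_j$ are tempered in $\Pi$. Moreover $P_j\ne0$. Otherwise \eqref{eq:coercive}, applied to $u_j$ cut off at $t_o$, would give $u_j=0$ for $t<t_o$, and hence for all $t$.

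For real $z$, the solution of \eqref{eq:outgoing} with $f=1$ has the form $u_j^D+\lambda u_j$. Testing with $u_j$ gives $\lambda(\Lambda_j-N)=P_j$. Thus
\[
\cG_j=g_j+\frac{P_j^2}{\Lambda_j-N}.
\]
By Lemma~\ref{lem:glue}, the function $E=D-g_1+g_2$ is tempered in $\Pi$. The identity
\[
E\,(\Lambda_1-N)(\Lambda_2-N)=P_1^2(\Lambda_2-N)-P_2^2(\Lambda_1-N)
\]
holds for real $z$, and therefore in $\Pi$ as an identity of meromorphic functions. Divide it by $N^2$ and let $z\to\nu_n$. This gives $E(\nu_n)=0$, so $E=0$ by Lemma~\ref{lem:zeros}(ii). We are left with
\[
(P_1^2-P_2^2)N=P_1^2\Lambda_2-P_2^2\Lambda_1 .
\]
The same argument shows that $P_1^2=P_2^2$. Consequently $\Lambda_1=\Lambda_2$.
\end{proof}

\begin{lemma}\label{lem:axial}
Under condition (B), $\Lambda_1(m)=\Lambda_2(m)$ for all integers $m>\nu_*$.
\end{lemma}

\begin{proof}
For $p=0,1,\dots$ put
\[
e_p(z)=(\sin\theta)^zC_p^{(z+1/2)}(\cos\theta),\qquad N_p(z)=N(z+p+\tfrac12),\qquad y_p(z)=D(z)e_p(z),
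\]
where $C_p^{(\lambda)}$ is the Gegenbauer polynomial. The functions $e_p$ and $y_p$ are tempered in $\Pi$, with values in $\mathcal V$ and $\cT$ respectively. For real $z$ the $e_p$ are real and form an orthogonal eigenbasis of $A_z$, with eigenvalues $(z+p+\frac12)^2$.

For real $z$ we have $\cG_j=(\Lambda_j-N(A_z^{1/2}))^{-1}$, since $t_o=0$. In particular $D$ is symmetric, and
\[
\bigl\langle D(\Lambda_2-N_q)e_q,\ (\Lambda_1-N_p)e_p\bigr\rangle=\langle(\Lambda_2-\Lambda_1)e_q,e_p\rangle .
\]
Expanding, and continuing analytically to $\Pi$, we obtain
\begin{equation}\label{eq:key}
N_p\bigl(N_q\langle y_p,e_q\rangle-\langle\Lambda_2y_p,e_q\rangle\bigr)=N_q\langle y_q,\Lambda_1e_p\rangle+w_{pq},
\end{equation}
where $w_{pq}$ is holomorphic in $\Pi$. We examine this identity at the poles $z_n=\nu_n-p-\frac12$ of $N_p$.

For $q=p$, division by $N_p^2$ shows that $\langle y_p,e_p\rangle$ vanishes at $z_n$. By Lemma~\ref{lem:zeros}(ii),
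\begin{equation}\label{eq:diag}
\langle y_p,e_p\rangle=0\quad\text{in }\Pi .
\end{equation}
For $q>p$, define rational functions $r_{pq}(z)$ recursively by
\[
r_{pp}=-\infty,\qquad r_{p,q+1}(z)=\Phi_{z+q+1/2}(r_{pq}(z)).
\]
By Lemma~\ref{lem:coulomb}(iii), $r_{pq}(z)$ is finite and negative for real $z>\nu_*$. The denominators in the recursion are thus non-zero rational functions, and they do not vanish at $z_n$ for large $n$. The recurrence for $N$ shows that $N_q$ is holomorphic at such $z_n$, with $N_q(z_n)=r_{pq}(z_n)$. Dividing \eqref{eq:key} by $N_p$, we see that $r_{pq}\langle y_p,e_q\rangle-\langle\Lambda_2y_p,e_q\rangle$ vanishes at these points. After multiplication by the denominator of $r_{pq}$ this function is tempered in $\Pi$. Lemma~\ref{lem:zeros}(ii) gives
\begin{equation}\label{eq:offdiag}
\langle\Lambda_2y_p,e_q\rangle=r_{pq}\langle y_p,e_q\rangle,\qquad q>p .
\end{equation}

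Now fix an integer $z=m>\nu_*$. We prove by induction on $p$ that $y_p=0$. Suppose that $y_q=0$ for all $q<p$. Then $\langle y_p,e_q\rangle=\langle e_p,y_q\rangle=0$ for $q<p$, and \eqref{eq:diag} covers $q=p$. So the expansion of $y_p$ contains only the $e_q$ with $q>p$. It is an expansion in spherical harmonics, and hence converges in $\cT$. By \eqref{eq:offdiag},
\[
\langle\Lambda_2y_p,\overline{y_p}\rangle=\sum_{q>p}r_{pq}(m)\frac{|\langle y_p,e_q\rangle|^2}{\|e_q\|^2}\le0 .
\]
In view of \eqref{eq:positive}, $y_p=0$. Since the $e_p$ span a dense subspace of $\cT'$, it follows that $\cG_1(m)=\cG_2(m)$, and so $\Lambda_1(m)=\Lambda_2(m)$.
\end{proof}

\subsection{Perturbations of finite rank}\label{sec:rank}

The next lemma is a version of \cite[Theorem D]{ASS}; its authors trace the three-dimensional case to earlier work on property C with constraints. We include a proof, because we need complex potentials and no assumption on Dirichlet eigenvalues.

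\begin{lemma}\label{lem:rank}
Let $\Omega\subset\R^d$, $d\ge3$, be a bounded domain, and let $v_1,v_2\in L^\infty(\Omega)$. Suppose that the bilinear form
\begin{equation}\label{eq:product}
\int_\Omega(v_1-v_2)\psi_1\psi_2\,dx,\qquad\psi_j\in H^1(\Omega),\quad(L_{v_j}-k^2)\psi_j=0,
\end{equation}
has finite rank. Then $v_1=v_2$ a.e.
\end{lemma}

\begin{proof}
For all large $\zeta\in\C^d$ with $\zeta\cdot\zeta=0$ there are solutions $\psi_j=e^{\zeta\cdot x}(1+w_j)$ with $\|w_j\|_{L^2(\Omega)}=O(|\zeta|^{-1})$; see \cite{SU,Hahner}. Let $n$ exceed the rank. Fix orthonormal vectors $a_1,a_2,a_3\in\R^d$ and real numbers $s,L$. For $1\le p,q\le n$ put $s_p=pL$ and $t_q=qL-s$, and
\[
\zeta_p=\lambda a_1+i\sqrt{\lambda^2-s_p^2}\,a_2+is_pa_3,\qquad\zeta_q'=-\lambda a_1-i\sqrt{\lambda^2-t_q^2}\,a_2-it_qa_3 .
\]
Use $\zeta_p$ for $\psi_1$ and $\zeta_q'$ for $\psi_2$. The resulting $n\times n$ matrix of values of \eqref{eq:product} is singular. As $\lambda\to+\infty$, its entries tend to $I(s+(p-q)L)$, where
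\[
I(s)=\int_\Omega(v_1-v_2)e^{isa_3\cdot x}dx .
\]
Now let $L\to\infty$. By the Riemann--Lebesgue lemma the off-diagonal entries tend to zero, so $I(s)^n=0$. Since $s$ and $a_3$ are arbitrary, $v_1=v_2$.
\end{proof}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected exterior and boundary $\Gamma$. Suppose that the regular potentials $v_1,v_2$ coincide and are real outside $\Omega$, and take $R\ge R_a$ with $\overline\Omega\subset B_R$. The argument of Section~\ref{sec:green} shows that the outgoing Dirichlet problem in the exterior of $\Omega$ is uniquely solvable. For $f\in H^{-1/2}(\Gamma)$ define $\psi_j^f$ and $\cS_jf$ by
\[
\fb_{v_j}(\psi_j^f,\psi')=\langle f,\psi'|_\Gamma\rangle\quad\text{for all }\psi'\in H^1(B_R),\qquad\cS_jf=\psi_j^f|_\Gamma .
\]
Thus $\cS_j:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is the symmetric operator with kernel $G_{v_j}$.

\begin{lemma}\label{lem:single}
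If $\cS_1-\cS_2$ has finite rank, then $v_1=v_2$ a.e.
\end{lemma}

\begin{proof}
By the symmetry of the forms,
\[
\langle(\cS_2-\cS_1)f,g\rangle=\fb_{v_1}(\psi_1^f,\psi_2^g)-\fb_{v_2}(\psi_1^f,\psi_2^g)=\int_\Omega(v_1-v_2)\psi_1^f\psi_2^g\,dx .
\]
Every solution in $H^1(\Omega)$ is the restriction of some $\psi_j^f$. To see this, continue it by the outgoing exterior solution with the same trace, and let $f$ be the jump of the normal derivative. Hence the form \eqref{eq:product} has finite rank, and Lemma~\ref{lem:rank} applies.
\end{proof}

\subsection{Demonstration of Theorem \ref{thm:one}}\label{sec:demo1}

In cases (A) and (B), solutions $u_j\in\mathcal E_-$ of the homogeneous equations satisfy
\begin{equation}\label{eq:alessandrini}
\int_{-\infty}^0\langle(Q_1-Q_2)u_1,u_2\rangle\,dt=\langle(\Lambda_1(z)-\Lambda_2(z))u_1(0),u_2(0)\rangle .
\end{equation}

\paragraph{Case (A).} Expand the solutions in \eqref{eq:product}, with $\Omega=B_R$, in spherical harmonics. By Lemma~\ref{lem:radial} and \eqref{eq:alessandrini}, the harmonics with $\ell+\frac12>\nu_*$ do not contribute. Each of the finitely many remaining harmonics contributes a form of rank at most one. Lemma~\ref{lem:rank} gives $v_1=v_2$.

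\paragraph{Case (B).} Here each of the remaining azimuthal orders may have infinite rank. We eliminate them by raising the dimension, a device familiar from axially symmetric potential theory \cite{Weinstein}.

Write $v_j=v_j(\varrho,x_3)$, where $\varrho$ is the distance to the axis. Fix an integer $m_0>\nu_*$ and let $d=2m_0+3$. Regard $v_j(|x'|,x_3)$, $x'\in\R^{2m_0+2}$, as a potential in the ball $\Omega\subset\R^d$ of radius $R$. Expand a solution $\psi_j\in H^1(\Omega)$ in a real orthonormal basis of spherical harmonics $Z$ on the unit sphere of $\R^{2m_0+2}$:
\[
\psi_j=\sum_Z\varrho^{-m_0}U_{j,Z}(\varrho,x_3)\,Z(x'/\varrho),\qquad\varrho=|x'| .
\]
If $Z$ has degree $n$, then $U=U_{j,Z}$ satisfies
\[
\Bigl(-\partial_\varrho^2-\frac1\varrho\partial_\varrho-\partial_{x_3}^2+\frac{(m_0+n)^2}{\varrho^2}+v_j-k^2\Bigr)U=0,\qquad\varrho>0 .
\]
This is the three-dimensional equation of azimuthal order $m=m_0+n$. Hardy's inequality in $x'$ shows that $U/\varrho$ and $\nabla U$ belong to $L^2(\varrho\,d\varrho\,dx_3)$. Hence $r^{1/2}U\in\mathcal E_-$. It is a weak solution for $\fq_m$, since test functions supported away from the axis are dense. By Lemma~\ref{lem:axial} and \eqref{eq:alessandrini},
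\[
\int_\Omega(v_1-v_2)\psi_1\psi_2\,dx=\sum_Z\iint(v_1-v_2)U_{1,Z}U_{2,Z}\,\varrho\,d\varrho\,dx_3=0 .
\]
Lemma~\ref{lem:rank} in dimension $d$ gives $v_1=v_2$.

\paragraph{Case (C).} Identity \eqref{eq:circle} below, and the observation that it leaves only finitely many signs undetermined, are due to \cite{AHN18}. We rederive them in our setting and remove the remaining ambiguity with Lemma~\ref{lem:single}.

Use the notation preceding that lemma, and write $(g,f)=\langle g,\overline f\rangle$; adjoints refer to this duality. For $g\in H^{1/2}(\Gamma)$ let $\psi$ be the outgoing exterior solution with trace $g$, and put
\[
\mathcal Fg=(\Im\cN)^{1/2}\bigl(\psi|_{S_R}\bigr)\in L^2(S_R).
\]
The operator $\mathcal F$ is the same for both potentials. By \eqref{eq:nl} and unique continuation, it is compact and injective. As $v_j$ is real, the imaginary part of $\fb_{v_j}(\psi_j^f,\overline{\psi_j^f})=\overline{(\cS_jf,f)}$ gives
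\[
\Im(\cS_jf,f)=\|\mathcal F\cS_jf\|^2 .
\]
Thus the compact operator $T_j=\mathcal F\cS_j\mathcal F^*$ in $L^2(S_R)$ satisfies $\Im T_j=T_j^*T_j$. It follows that $1+2iT_j$ is an isometry. Having index zero, it is unitary, so $T_j$ is normal. Write $T_j=X_j+iY_j$ with $X_j,Y_j$ self-adjoint. Then
\begin{equation}\label{eq:circle}
X_j^2=Y_j-Y_j^2 .
\end{equation}
By reciprocity, $(\cS_j-\cS_j^*)/(2i)$ has kernel $\Im G_{v_j}$. The hypothesis therefore gives $Y_1=Y_2$, and \eqref{eq:circle} gives $|X_1|=|X_2|$.

The negative terms in \eqref{eq:garding} are compact, so $\Re\fb_{v_j}(\psi,\overline\psi)\ge0$ on a subspace of $H^1(B_R)$ of finite codimension. Since $\Re(\cS_jf,f)=\Re\fb_{v_j}(\psi_j^f,\overline{\psi_j^f})$, the operator $X_j$ is also non-negative on a subspace of finite codimension. Hence $X_j-|X_j|$ has finite rank, and so has
\[
\mathcal F(\cS_1-\cS_2)\mathcal F^*=X_1-X_2=(X_1-|X_1|)-(X_2-|X_2|).
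\]
As $\mathcal F$ is injective and $\mathcal F^*$ has dense range, $\cS_1-\cS_2$ has finite rank. Lemma~\ref{lem:single} completes the proof of Theorem~\ref{thm:one}. \qed

\subsection{Demonstration of Theorem \ref{thm:two}}\label{sec:demo2}

Let $Y,Y'$ belong to a real orthonormal basis of spherical harmonics, and let $\ell,\ell'$ be their degrees. In each variable, $G_{v_1}-G_{v_2}$ is an outgoing solution of the homogeneous equation outside $B_{R_a}$. Hence there is a constant $d_{YY'}$ such that, for $r,r'\ge R_a$,
\[
\iint(G_{v_1}-G_{v_2})(r\vartheta,r'\vartheta')Y(\vartheta)Y'(\vartheta')\,d\vartheta\,d\vartheta'=d_{YY'}\frac{H^+_\ell(\eta,kr)H^+_{\ell'}(\eta,kr')}{rr'} .
\]
By hypothesis this number is real for $r=r'=R_o$ and for $r=r'=R_o^\dagger$. So $d_{YY'}\ne0$ is possible only if
\begin{equation}\label{eq:resonant}
\delta_\ell+\delta_{\ell'}\in\pi\mathbb Z,\qquad\text{where}\quad\delta_\ell=\arg H^+_\ell(\eta,kr)\Big|_{R_o}^{R_o^\dagger}=\int_{R_o}^{R_o^\dagger}\frac{k\,dr}{|H_\ell^+(\eta,kr)|^2}>0 .
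\end{equation}
By \eqref{eq:nl} and Lemma~\ref{lem:coulomb}(i), the integrand is $O(1/\ell)$ uniformly in $r$. Thus $\delta_\ell\to0$.

If $\ell$ and $\ell'$ are both large, then $0<\delta_\ell+\delta_{\ell'}<\pi$. If $\ell$ is fixed, then $\delta_\ell+\delta_{\ell'}$ tends to $\delta_\ell$ strictly from above, so it lies in $\pi\mathbb Z$ for only finitely many $\ell'$. Hence \eqref{eq:resonant} holds for only finitely many pairs $(\ell,\ell')$. This means that $\cS_1-\cS_2$ has finite rank for $\Omega=B_{R_o}$, and Lemma~\ref{lem:single} gives $v_1=v_2$. \qed

\section{Conclusion}

At one frequency, the imaginary part of the Green's function on one surface determines the potential if the potential is spherically symmetric, axisymmetric or real. For the Sun this gives uniqueness of the sound speed, density and attenuation from one height and two frequencies. In the spherically symmetric model the height is arbitrary.

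We have not settled whether one sphere determines an arbitrary complex potential. The proof of case (B) needs a conserved azimuthal order, and the proof of case (C) needs conservation of energy. In that generality, Theorem~\ref{thm:two} shows that two distinct potentials can give the same data on at most one of the spheres $S_R$, $R\ge R_a$. Finally, our arguments rely on analytic continuation and give no stability estimate.

\end{document}
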